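\documentclass[11pt, oneside]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{corollary}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\Tr}{Tr}

\title[Two-level extremizers and dimension-free stability]{The Wehrl-type entropy bound in several variables: two-level extremizers and dimension-free stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

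\keywords{Wehrl entropy, coherent states, Fock space, localization operators, Faber-Krahn inequality, stability}
\subjclass[2020]{81R30, 30H20, 47B35, 49Q10}

\begin{abstract}
\noindent Glauber coherent states maximize every convex functional of the Husimi function. In one complex variable the maximizers are also known among states with a prescribed spectrum. We solve this problem in every dimension for states of rank two and, more generally, for states whose largest eigenvalue is at most $1-\eps$, where $\eps\le 1/2$. This identifies the sets of given measure in $\C^n$ that maximize the sum of the first two eigenvalues of a localization operator; for $n\geq2$ they are not balls. It also yields quantitative forms of the generalized Wehrl inequality and of the Faber-Krahn inequality in the Fock space whose constants are optimal up to an absolute factor, simultaneously in the dimension, in the convex function and in the measure of the set.
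\end{abstract}

\maketitle

\section{Introduction}

Wehrl \cite{wehrl} conjectured that the entropy of the Husimi function of a quantum state is smallest for Glauber coherent states. This was proved by Lieb \cite{lieb}, and Carlen \cite{carlen} excluded other minimizers. Lieb and Solovej \cite{LS14,LS16} then replaced $t\log t$ by an arbitrary convex function and treated the symmetric representations of $SU(N)$, while Nicola and Tilli \cite{NT} obtained the local counterpart, a Faber-Krahn inequality in the Fock space. For other groups see \cite{kalaj,kulikov,HZhang}. Two finer questions have since received much attention.

The first is stability. The deficit in these inequalities controls the squared distance from the coherent states. This was proved in \cite{GGRT} and \cite{FNT} in the Glauber case, and by Nicola, Riccardi and Tilli \cite{NRT} and Garc\'ia-Ferrero and Ortega-Cerd\`a \cite{GFOC} for $SU(N)$. The exponent two is optimal. The constants, however, come from a perturbative estimate for super-level sets, and their true dependence on the dimension and on the convex function was not determined.

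The second question is what replaces the coherent states when the spectrum of the state is prescribed. Equivalently, one asks which sets of given measure maximize a weighted sum of eigenvalues of a localization operator. In one complex variable the answer follows from the work of De Palma, Trevisan and Giovannetti \cite{DP,DTG}; see also \cite{abreu,NRTsums} and the related papers \cite{NRTexist,YZhang}. The majorization theorem for quantum channels on which \cite{DP} rests fails in two variables \cite{DMLG}. To our knowledge, in several variables no spectrum other than that of a pure state has been settled.

In this paper we answer the second question for rank two in every dimension, and we use the answer to settle the first one, in the Glauber case, up to an absolute factor. Let us state the results; further notation is collected in Section \ref{sec 2}.

Let $\nu$ be the Lebesgue measure on $\C^n$ divided by $\pi^n$, and write $|\Omega|=\nu(\Omega)$. The Fock space $\F_n$ consists of the entire functions with $\|f\|^2=\int|f|^2e^{-|z|^2}d\nu<\infty$. The Husimi function of a density operator $\rho=\sum_j p_j\proj{f_j}$ on $\F_n$ is
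\[
u[\rho](z)=\sum_j p_j|f_j(z)|^2e^{-|z|^2}.
\]
The rigid motions $z\mapsto Rz+w$, with $R\in U(n)$ and $w\in\C^n$, act on density operators by moving their Husimi functions. For $0\le\eps\le1$ we consider the \emph{two-level state} and its Husimi function,
\[
\rho_\eps=(1-\eps)\proj{1}+\eps\proj{z_1},\qquad
u_\eps(z)=\big(1-\eps+\eps|z_1|^2\big)e^{-|z|^2}.
\]
The coherent states are the translates of $\rho_0$. We call $\Phi\colon[0,1]\to\R$ \emph{admissible} if it is continuous and convex and $\Phi(0)=0$.

\begin{teo}[generalized Wehrl inequality \cite{GHM,LS14}]\label{th:wehrl}
For every density operator $\rho$ on $\F_n$ and every admissible $\Phi$,
\[
\int_{\C^n}\Phi(u[\rho])\,d\nu\le\int_{\C^n}\Phi(u_0)\,d\nu .
\]
\end{teo}

Our first result is the sharp form of this bound for mixed states.

\begin{teo}[two-level bound]\label{th:two-level}
Let $n\ge1$ and $0<\eps\le1/2$, and let $\rho$ be a density operator on $\F_n$ whose largest eigenvalue is at most $1-\eps$. Then, for every admissible $\Phi$,
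\begin{equation}\label{eq:main}
\int_{\C^n}\Phi(u[\rho])\,d\nu\le\int_{\C^n}\Phi(u_\eps)\,d\nu .
\end{equation}
If $n\ge2$, $\Phi$ is not affine on $[0,1-\eps]$ and the right-hand side is finite, then equality holds if and only if $\rho$ is the image of $\rho_\eps$ under a rigid motion.
\end{teo}

In Section \ref{sec 3} we deduce that, for $n\geq 2$, the sets of given measure that maximize the sum of the first two eigenvalues of a localization operator are exactly
\[
\big\{z\in\C^n:\ |z|^2-\log(1+|z_1|^2)<R\big\}
\]
and their images under rigid motions.

Our second result concerns arbitrary states, pure ones included. Set $T=\sup u[\rho]$. The number $1-T$ measures how far $\rho$ is from being coherent; for a pure state, $4(1-T)$ is the squared trace distance from the coherent states.

\begin{teo}[dimension-free stability]\label{th:stability}
Let $n\ge1$ and let $\rho$ be any density operator on $\F_n$. Then \eqref{eq:main} holds for every admissible $\Phi$ with
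\[
\eps=\frac{1-T}{25}.
\]
\end{teo}

Only the number $25$ can be improved here, because $\rho_\eps$ itself has $1-T=\eps$ when $\eps\le 1/2$. In Section \ref{sec 4} we prove this theorem and derive from it the best stability constant for every $\Phi$ and $n$, up to a factor $40$. We also obtain the local estimate
\begin{equation}\label{eq:FK intro}
\int_\Omega u[\rho]\,d\nu\le\int_{|z|^2<S}u_0\,d\nu-\frac{1-T}{125}\,|\Omega|\,e^{-S},\qquad |\Omega|=\frac{S^n}{n!},
\end{equation}
whose remainder has the optimal size for all $n$ and $S$.

The proofs use neither the isoperimetric inequality nor perturbation estimates for level sets. Their common source is an elementary identity (Lemma \ref{lem:identity}), a directional version of the flux computation of Nicola and Tilli \cite{NT}. At a maximizer, it shows that each direction in which the state is not coherent must be paid for by a transition between two of its eigenfunctions. For rank two this leaves a single direction, where the one-variable theorem applies. (For a free boundary approach to the first eigenvalue, see \cite{ramos}.) Along the attenuator semigroup, the same identity shows that every convex functional increases. This leads to the following idea, which complements the two principles formulated in \cite{NRT}.
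\par\medskip\noindent
{\bf Principle.} {\em A state that is far from coherent becomes mixed when it loses half of its photons. Hence a sharp bound for mixed states contains a stability theorem.}
\par\medskip

We stress what is not proved here. For rank $K\ge3$ we only show, in Section \ref{sec 5}, that the problem reduces to $K(K-1)/2$ variables; we do not identify the extremizers. Moreover, all our results concern Glauber states, that is, the large degree limit of the symmetric representations of $SU(n+1)$. We do not know their analogues for a fixed degree.

\section{The two-level bound and its extremizers}\label{sec 2}

The inner product $\langle f|g\rangle$ of $\F_n$ is linear in $g$. The monomials $z^\alpha/\sqrt{\alpha!}$ form an orthonormal basis, and multiplication by $z_k$ is the adjoint of $\partial_k=\partial/\partial z_k$. We denote by $\P_D$ the space of polynomials of degree at most $D$, and by $k_w(z)=e^{z\cdot\bar w-|w|^2/2}$ the coherent vectors, so that $u[\rho](w)=\langle k_w|\rho k_w\rangle$. The rigid motion $z\mapsto Rz+w$ acts by the unitary operator $f\mapsto k_w\,f(R^{-1}(\cdot-w))$.

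A Husimi function $u$ is real analytic, vanishes at infinity, and satisfies $0\le u\le1$ and $\int u\,d\nu=1$. In particular, its level sets are null, and it has a super-level set of every prescribed finite measure. The map $\rho\mapsto u[\rho]$ is a contraction from the trace norm to $L^1$ and to $L^\infty$. For $t>0$ we set
\[
G_t(u)=\int_{\C^n}(u-t)_+\,d\nu ,
\]
and we write $u\prec v$ if $G_t(u)\le G_t(v)$ for every $t>0$. An admissible function can be written as $\Phi(x)=\Phi(1)x-\int_{(0,1)}(\min\{x,t\}-xt)\,d\Phi'(t)$. Hence
\begin{equation}\label{eq:representation}
\int_{\C^n}\Phi(u)\,d\nu=\Phi(1)-\int_{(0,1)}\big(1-t-G_t(u)\big)\,d\Phi'(t),
\end{equation}
and \eqref{eq:main} holds for every admissible $\Phi$ if and only if $u[\rho]\prec u_\eps$. We shall also use that, if $|\Omega|<\infty$,
\begin{equation}\label{eq:bathtub}
\int_\Omega u\,d\nu\le G_t(u)+t|\Omega|,
\end{equation}
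with equality if and only if $\Omega=\{u>t\}$. Here and below, sets are identified up to null sets.

Let $\V$ be either $\F_n$ or $\P_D$, and let $0<|\Omega|<\infty$. The \emph{localization operator} $L_\Omega$ on $\V$ is defined by
\[
\langle f|L_\Omega g\rangle=\int_\Omega\bar f g\,e^{-|z|^2}d\nu,\qquad f,g\in\V .
\]
It is positive, injective and of trace class. We denote its eigenvalues by $\lambda_1\ge\lambda_2\ge\dots$. If $\rho$ has range in $\V$, then $\Tr(\rho L_\Omega)=\int_\Omega u[\rho]\,d\nu$.

The one-variable result that we need is the following.

\begin{teo}[De Palma \cite{DP}]\label{th:depalma}
If $\sigma$ is a density operator on $\F_1$ with eigenvalues $p_0\ge p_1\ge\dots$, then
\[
u[\sigma]\prec\sum_{j\ge0}p_j\frac{|z|^{2j}}{j!}e^{-|z|^2}.
\]
\end{teo}

The passage to several variables is based on the next identity.

\begin{lem}\label{lem:identity}
Let $\rho=\sum_{j=1}^Kp_j\proj{f_j}$ be a density operator and let $t>0$. Set $U=\sum_jp_j|f_j|^2$, $u=Ue^{-|z|^2}$ and $\Omega=\{u>t\}$. Then, for $k=1,\dots,n$,
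\begin{equation}\label{eq:identity}
\begin{aligned}
\sum_jp_j\int_\Omega\big(|\partial_kf_j|^2-\bar f_j\,z_k\partial_kf_j\big)&e^{-|z|^2}d\nu\\
&=t\int_\Omega\sum_{i<j}p_ip_j\frac{|f_i\partial_kf_j-f_j\partial_kf_i|^2}{U^2}\,d\nu .
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
The set $\Omega$ is bounded and $U>0$ on its closure. Hence $(u-t)_+\,\partial_k\log U$ is Lipschitz and compactly supported, and the integral of its $\bar\partial_k$-derivative vanishes. This means that
\[
\int_\Omega\bar\partial_k\big(u\,\partial_k\log U\big)\,d\nu=t\int_\Omega\partial_k\bar\partial_k\log U\,d\nu .
\]
On the left we have
\[
\bar\partial_k(u\,\partial_k\log U)=\bar\partial_k\big(e^{-|z|^2}\partial_kU\big)=\big(\partial_k\bar\partial_kU-z_k\partial_kU\big)e^{-|z|^2}.
\]
On the right we apply Lagrange's identity to $U\partial_k\bar\partial_kU-|\partial_kU|^2$.
\end{proof}

\begin{prop}[reduction of the dimension]\label{prop:reduction}
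Let $K\ge2$ and let $\rho=\sum_{j=1}^Kp_j\proj{f_j}$ be a density operator, with all $p_j>0$ and $f_1,\dots,f_K$ orthonormal in $\V$. Suppose that $\Omega=\{u[\rho]>t\}$ is nonempty for some $t>0$, and that $L_\Omega f_j=\lambda_jf_j$ for $j=1,\dots,K$, where $\lambda_1\geq\dots\geq\lambda_K$ are the $K$ largest eigenvalues of $L_\Omega$ on $\V$.

Then $\lambda_1>\lambda_K$ and, after a rigid motion, the functions $f_1,\dots,f_K$ depend only on $z_1,\dots,z_d$, for some $d\le K(K-1)/2$.
\end{prop}

\begin{proof}
For a unit vector $\xi\in\C^n$ set $\partial_\xi=\sum_k\xi_k\partial_k$ and $z_\xi=z\cdot\bar\xi$. The functions $\partial_\xi f_j$ and $z_\xi\partial_\xi f_j$ belong to $\V$. This is clear if $\V=\P_D$. If $\V=\F_n$, it follows from
\[
\lambda_jf_j(z)=\int_\Omega e^{z\cdot\bar w}f_j(w)e^{-|w|^2}d\nu(w),
\]
which shows that $f_j$ and its derivatives have exponential type. Therefore
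\[
\langle f_j|L_\Omega\,z_\xi\partial_\xi f_j\rangle=\lambda_j\langle f_j|z_\xi\partial_\xi f_j\rangle=\lambda_j\|\partial_\xi f_j\|^2 ,
\]
and Lemma \ref{lem:identity}, applied in the direction $\xi$, gives
\begin{equation}\label{eq:EL}
\sum_jp_j\big\langle\partial_\xi f_j\big|(L_\Omega-\lambda_j)\partial_\xi f_j\big\rangle
=t\int_\Omega\sum_{i<j}p_ip_j\frac{|f_i\partial_\xi f_j-f_j\partial_\xi f_i|^2}{U^2}\,d\nu .
\end{equation}

If $\lambda_1=\lambda_K$, the left-hand side is nonpositive for every $\xi$. Then $f_1\partial_\xi f_2=f_2\partial_\xi f_1$ for every $\xi$, so $f_2/f_1$ is constant, which is absurd. Hence $\lambda_1>\lambda_K$, and the eigenspace $E$ of $\lambda_1$ is spanned by some of the $f_j$.

Now consider the $K(K-1)/2$ complex linear conditions
\begin{equation}\label{eq:conditions}
\langle f_i|\partial_\xi f_j\rangle=0,\qquad1\le i<j\le K .
\end{equation}
If $\xi$ satisfies them, then $\partial_\xi f_j$ is orthogonal to $f_1,\dots,f_{j-1}$, so every term on the left of \eqref{eq:EL} is nonpositive. Thus all the terms on both sides vanish. From the left-hand side we obtain $\partial_\xi E\subset E$. From the right-hand side and analytic continuation we obtain $f_i\partial_\xi f_j=f_j\partial_\xi f_i$ on $\C^n$, for all $i,j$.

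Choose $g\in E\setminus\{0\}$ with $\partial_\xi g=cg$ for some $c\in\C$. Since $g$ is a linear combination of the $f_i$, we have $g\,\partial_\xi f_j=f_j\,\partial_\xi g$. Hence $\partial_\xi f_j=cf_j$ for every $j$, with the same constant $c$.

After a rotation, the solutions of \eqref{eq:conditions} are spanned by the last $n-d$ coordinate vectors, where $d\le K(K-1)/2$. We conclude that
\[
f_j(z)=g_j(z_1,\dots,z_d)\exp(c_{d+1}z_{d+1}+\dots+c_nz_n),
\]
and a translation removes the exponential factor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:two-level}]
Fix $t>0$. Suppose that $\rho$ has range in $\V$, that $\|\rho\|\le1-\eps$, and that $\Omega=\{u[\rho]>t\}$ is nonempty. Let $f_1,f_2$ be orthonormal eigenfunctions of $L_\Omega$ on $\V$ for $\lambda_1,\lambda_2$, and set
\[
\rho'=(1-\eps)\proj{f_1}+\eps\proj{f_2}.
\]
Since $\langle f_1|\rho f_1\rangle\le1-\eps$, we have $\Tr(\rho L_\Omega)\le(1-\eps)\lambda_1+\eps\lambda_2$. Hence, by \eqref{eq:bathtub},
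\begin{equation}\label{eq:chain}
G_t(u[\rho])=\Tr(\rho L_\Omega)-t|\Omega|\le\Tr(\rho'L_\Omega)-t|\Omega|\le G_t(u[\rho']).
\end{equation}
If equality holds throughout, then $\Omega=\{u[\rho']>t\}$, and Proposition \ref{prop:reduction} applies to $\rho'$ with $K=2$. In that case, after a rigid motion,
\[
u[\rho'](z)=v(z_1)e^{-|z'|^2},\qquad z'=(z_2,\dots,z_n),
\]
where $v=u[\sigma]$ and $\sigma$ is a density operator on $\F_1$ with nonzero eigenvalues $1-\eps$ and $\eps$. Let $v_\eps$ denote the function $u_\eps$ in one variable. Theorem \ref{th:depalma} then yields
\begin{equation}\label{eq:slices}
\begin{aligned}
G_t(u[\rho'])&=\int_{\C^{n-1}}e^{-|z'|^2}\,G_{te^{|z'|^2}}(v)\,d\nu(z')\\
&\le\int_{\C^{n-1}}e^{-|z'|^2}\,G_{te^{|z'|^2}}(v_\eps)\,d\nu(z')=G_t(u_\eps)
\end{aligned}
\end{equation}
(if $n=1$ there is no integration in $z'$).

\medskip\noindent\emph{The inequality.}
Take $\V=\P_D$, with $D\geq1$. By compactness, $G_t(u[\rho])$ attains its maximum among the density operators with range in $\P_D$ and norm at most $1-\eps$. If the maximum is positive, a maximizer gives equality in \eqref{eq:chain}, so by \eqref{eq:slices} the maximum is at most $G_t(u_\eps)$.

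Letting $D\to\infty$, we obtain $G_t(u[\rho'])\le G_t(u_\eps)$ for every $\rho'$ on $\F_n$ with nonzero eigenvalues $1-\eps$ and $\eps$, because its two eigenfunctions can be approximated by orthonormal pairs of polynomials. Finally, \eqref{eq:chain} with $\V=\F_n$ extends this bound to every $\rho$ with $\|\rho\|\le1-\eps$. Thus $u[\rho]\prec u_\eps$.

\medskip\noindent\emph{The cases of equality.}
Let $n\ge2$. By \eqref{eq:representation}, equality in \eqref{eq:main} implies that $G_t(u[\rho])=G_t(u_\eps)$ for some $t\in(0,1-\eps)$. This number is positive, since $\max u_\eps=1-\eps$. Hence equality holds in \eqref{eq:chain}, with $\V=\F_n$, and in \eqref{eq:slices}.

It follows that $G_\tau(v)=G_\tau(v_\eps)$ for every $\tau\ge t$, so $v$ and $v_\eps$ have the same distribution function on $[t,1]$. As in \cite{NRT}, we now examine the top of the range. We have $\max v=1-\eps=\|\sigma\|$, and at each maximum point $w$ the vector $k_w$ lies in the top eigenspace of $\sigma$. Distinct coherent vectors are linearly independent, so there is one maximum point if $\eps<1/2$, and there are at most two if $\eps=1/2$.

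Translate one of them to the origin. Then $\sigma=(1-\eps)\proj{1}+\eps\proj{g}$, with $g(0)=0$ and $\|g\|=1$, and
\[
v(z)=1-\eps-\big(1-\eps-\eps|g'(0)|^2\big)|z|^2+O(|z|^3).
\]
Here $|g'(0)|\le1$, with equality only if $g$ is a multiple of $z$. If the inequality were strict at every maximum point, we would have
\[
\lim_{\delta\to0^+}\frac{|\{v>1-\eps-\delta\}|}{\delta}<\frac1{1-2\eps}=\lim_{\delta\to0^+}\frac{|\{v_\eps>1-\eps-\delta\}|}{\delta},
\]
where $1/0=\infty$. This is a contradiction. Therefore $\rho'$ is the image of $\rho_\eps$ under a rigid motion $z\mapsto Rz+w$.

It remains to show that $\rho=\rho'$. The set $\Omega=\{u[\rho']>t\}$ determines $\rho'$: its center is $w$, and its boundary points farthest from $w$ lie on the complex line $w+\C Re_1$. By Proposition \ref{prop:reduction} we have $\lambda_1>\lambda_2$, and $f_2$ was an arbitrary unit eigenfunction for $\lambda_2$. Hence $\lambda_2$ is simple as well. Equality in the first inequality of \eqref{eq:chain} now shows that $\rho$ has range in the span of $f_1,f_2$ and that $\langle f_1|\rho f_1\rangle=1-\eps\geq\|\rho\|$. So $f_1$ is an eigenfunction of $\rho$, and $\rho=\rho'$.

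The converse follows from the invariance of $\nu$ under rigid motions.
\end{proof}

\section{Applications to the eigenvalues of localization operators}\label{sec 3}

We now take $\V=\F_n$ and write $\lambda_j(\Omega)$ for the eigenvalues of $L_\Omega$. Through the Bargmann transform, $L_\Omega$ is the time-frequency localization operator of Daubechies \cite{daubechies} with Gaussian window, and $|\Omega|$ is the volume in phase space. Balls maximize $\lambda_1$ among sets of given measure \cite{NT}. The next result shows what happens as soon as $\lambda_2$ is given a positive weight.

\begin{corollary}\label{cor:two eigenvalues}
Let $n\ge2$, $0<\eps\le1/2$ and $0<|\Omega|<\infty$. Let $\Omega_\eps$ be the super-level set of $u_\eps$ with $|\Omega_\eps|=|\Omega|$. Then
\[
(1-\eps)\lambda_1(\Omega)+\eps\lambda_2(\Omega)\le(1-\eps)\lambda_1(\Omega_\eps)+\eps\lambda_2(\Omega_\eps)=\int_{\Omega_\eps}u_\eps\,d\nu .
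\]
Equality holds if and only if $\Omega$ is the image of $\Omega_\eps$ under a rigid motion.
\end{corollary}

\begin{proof}
Write $\Omega_\eps=\{u_\eps>t\}$, with $0<t<1-\eps$. Let $\rho=(1-\eps)\proj{f_1}+\eps\proj{f_2}$, where $f_1,f_2$ are the first two eigenfunctions of $L_\Omega$. By \eqref{eq:bathtub} and Theorem \ref{th:two-level},
\begin{align*}
(1-\eps)\lambda_1(\Omega)+\eps\lambda_2(\Omega)=\int_\Omega u[\rho]\,d\nu
&\le G_t(u[\rho])+t|\Omega|\\
&\le G_t(u_\eps)+t|\Omega_\eps|=\int_{\Omega_\eps}u_\eps\,d\nu .
\end{align*}
The last integral equals $\Tr(\rho_\eps L_{\Omega_\eps})$, which is at most $(1-\eps)\lambda_1(\Omega_\eps)+\eps\lambda_2(\Omega_\eps)$. Taking $\Omega=\Omega_\eps$, we see that these two numbers coincide.

If equality holds in the display, then $\Omega=\{u[\rho]>t\}$. Moreover, Theorem \ref{th:two-level} with $\Phi(x)=(x-t)_+$ shows that $\rho$ is a rigid image of $\rho_\eps$.
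\end{proof}

\begin{remark}
The choice $\eps=1/2$ gives the maximizers of $\lambda_1+\lambda_2$ described in the Introduction. They are convex and invariant under $U(1)\times U(n-1)$. For small measure they are asymptotic to $\{\frac12|z_1|^4+|z'|^2<R\}$, so the ratio between their largest and smallest widths tends to infinity as the measure tends to zero. Observe also that the optimal set depends on $\eps$, whereas in one variable it is a disc for every $\eps$.
\end{remark}

\section{The Wehrl bound in quantitative form}\label{sec 4}

\subsection{Proof of Theorem \ref{th:stability}}
Set $d\gamma=e^{-|z|^2}d\nu$. For $0\le\eta\le1$, the map
\[
(V_\eta f)(z,w)=f\big(\sqrt\eta\,z+\sqrt{1-\eta}\,w\big)
\]
is an isometry from $\F_n$ to $\F_{2n}=\F_n\otimes\F_n$. The \emph{attenuator} $\E_\eta\rho$ is the partial trace of $V_\eta\rho V_\eta^*$ over the variable $w$. It is a density operator and depends continuously on $(\eta,\rho)$ in the trace norm. Moreover $\E_1\rho=\rho$ and $\E_0\rho=\rho_0$. If $u[\rho]=Ue^{-|z|^2}$, then
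\begin{equation}\label{eq:mehler}
u[\E_\eta\rho](z)=e^{-|z|^2}\int_{\C^n}U\big(\sqrt\eta\,z+\sqrt{1-\eta}\,w\big)\,d\gamma(w).
\end{equation}
The idea of reaching the vacuum through the attenuator comes from the proof of Theorem \ref{th:wehrl} in \cite{GHM}. We need it in the following form.

\begin{lem}\label{lem:monotone}
For every density operator $\rho$ and every $\eta\in[0,1]$ we have $u[\rho]\prec u[\E_\eta\rho]$.
\end{lem}

\begin{proof}
By continuity we can assume that $\eta>0$ and that $\rho$ has range in $\P_D$. Then all the operators $\E_{e^{-s}}\rho$, $s\ge0$, have range in $\P_D$. Denote their Husimi functions by $u^s=U^se^{-|z|^2}$. Formula \eqref{eq:mehler} is Mehler's formula for the Ornstein-Uhlenbeck semigroup, so
\[
\partial_su^s=\operatorname{Re}\sum_{k=1}^n\big(\partial_k\bar\partial_kU^s-z_k\partial_kU^s\big)e^{-|z|^2}.
\]
Fix $t>0$ and $s\geq0$, and let $\Omega=\{u^s>t\}$. By \eqref{eq:bathtub} and Lemma \ref{lem:identity},
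\[
\liminf_{h\to0^+}\frac{G_t(u^{s+h})-G_t(u^s)}h\ge\int_\Omega\partial_su^s\,d\nu\ge0 .
\]
Hence the continuous function $s\mapsto G_t(u^s)$ is nondecreasing.
\end{proof}

The next lemma shows that attenuation produces mixedness. It is an analogue of the product test of Harrow and Montanaro \cite{HM}; dimension-free estimates of a similar kind for Gaussian states appear in \cite{BCWW,IOPTZ}.

\begin{lem}\label{lem:mixed}
Let $\delta=1-\sup u[\rho]$. If $\delta\le1/5$, then $\|\E_{1/2}\rho\|\le1-\delta/5$.
\end{lem}

\begin{proof}
Set $\|f\|_*=\|f(\cdot/\sqrt2)\|$. Homogeneous polynomials of different degrees are orthogonal for this norm, and $\|f\|_*\le2^{-m/2}\|f\|$ if $f$ vanishes to order $m$ at the origin. Moreover,
\begin{equation}\label{eq:product}
\|fg\|_*\le\|f\|\,\|g\|.
\end{equation}
Indeed, $H(x,y)=f(\frac{x+y}{\sqrt2})\,g(\frac{x-y}{\sqrt2})$ has norm $\|f\|\,\|g\|$ in $\F_{2n}$, and $\|H(\cdot,0)\|\le\|H\|$.

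Write $\rho=\sum_j\proj{\phi_j}$, with arbitrary vectors $\phi_j$, and let $\sigma=\E_{1/2}\rho$. Computing with the integral kernel of $\sigma$, we find
\[
\Tr\sigma^2=\sum_{i,j}\int\phi_i\Big(\frac{z+w}{\sqrt2}\Big)\phi_j\Big(\frac{z'+w'}{\sqrt2}\Big)
\overline{\phi_i\Big(\frac{z'+w}{\sqrt2}\Big)\phi_j\Big(\frac{z+w'}{\sqrt2}\Big)}\,d\gamma^{\otimes4},
\]
where $z,z',w,w'\in\C^n$. Under $\gamma^{\otimes4}$ the variables
\[
x=\frac{z+z'+w+w'}2,\qquad y=\frac{z-z'+w-w'}2,\qquad y'=\frac{z'-z+w-w'}2
\]
are independent with law $\gamma$. The integrand equals $H(x,y)\overline{H(x,y')}$, where $H$ is built from $\phi_i,\phi_j$ as above. Integrating in $y$ and $y'$ by the mean value property, we obtain
\begin{equation}\label{eq:purity}
\|\sigma\|^2\le\Tr\sigma^2=\sum_{i,j}\|\phi_i\phi_j\|_*^2 .
\end{equation}

The attenuator does not have to be moved along with $\rho$: the right-hand side of \eqref{eq:purity} equals $2^n\int u[\rho]^2\,d\nu$, which is invariant under translations. To estimate it we can therefore assume that $u[\rho]$ attains its maximum $T=1-\delta$ at the origin.

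Let $f=\rho1/\sqrt T$. The operator $\rho-\proj f$ is positive and annihilates the constant function $1$. Hence
\[
\rho=\proj f+\sum_j\proj{g_j},\qquad g_j(0)=0,\qquad f(0)=\sqrt T .
\]
Since the origin is a critical point of $u[\rho]$, we have $f=\sqrt T+h$, where $h$ vanishes to order $2$ at the origin. Set $a=\|h\|$ and $b^2=\sum_j\|g_j\|^2$, so that $a^2+b^2=\delta$.

The functions $h^2$ and $hg_j$ vanish to orders $4$ and $3$, respectively. So only the terms of $h$ of degree at least $4$ contribute to $\langle h|h^2\rangle_*$, and only the terms of $g_j$ of degree at least $3$ contribute to $\langle g_j|hg_j\rangle_*$. Using \eqref{eq:product}, we get
\begin{align*}
\|f^2\|_*^2&=T^2+\|2\sqrt T\,h+h^2\|_*^2\le T^2+Ta^2+\sqrt T\,a^3+a^4,\\
2\sum_j\|fg_j\|_*^2&=2\sum_j\|\sqrt T\,g_j+hg_j\|_*^2\le Tb^2+\sqrt{2T}\,ab^2+2a^2b^2,\\
\sum_{i,j}\|g_ig_j\|_*^2&\le b^4 .
\end{align*}
The function $a^3+\sqrt2\,a(\delta-a^2)$ is increasing for $0\le a\le\sqrt\delta$, so it is at most $\delta^{3/2}$. Adding the three estimates and recalling \eqref{eq:purity}, we conclude that
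\[
\|\sigma\|^2\le T+\delta^2+\sqrt T\,\delta^{3/2}=1-\delta\Big(1-\delta-\sqrt{\delta(1-\delta)}\Big)\le1-\frac{2\delta}5 ,
\]
because $\delta\le1/5$. The claim follows by taking square roots.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:stability}]
Let $\delta=1-T$. If $\delta=0$, the state is coherent and there is nothing to prove. If $0<\delta\le1/5$, Lemmas \ref{lem:monotone} and \ref{lem:mixed} and Theorem \ref{th:two-level} give
\[
u[\rho]\prec u[\E_{1/2}\rho]\prec u_{\delta/5}.
\]
If $\delta>1/5$, we use that $\sup u[\E_\eta\rho]$ is continuous in $\eta$ and equals $1$ at $\eta=0$. So it equals $4/5$ for some $\eta$, and the previous case gives $u[\rho]\prec u[\E_\eta\rho]\prec u_{1/25}$.

Finally, Theorem \ref{th:two-level} shows that $u_{\eps'}\prec u_\eps$ for $0<\eps\le\eps'\le1/2$. In both cases, therefore, $u[\rho]\prec u_{\delta/25}$.
\end{proof}

\subsection{Global estimates}
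Let $\Phi$ be admissible, with $\Phi(u_0)$ integrable. We consider the deficit and the distance from the coherent states,
\[
\Delta_\Phi(\rho)=\int_{\C^n}\Phi(u_0)\,d\nu-\int_{\C^n}\Phi(u[\rho])\,d\nu,\qquad
D[\rho]=\inf_{w\in\C^n}\big\|\rho-\proj{k_w}\big\|_1 .
\]
It is known that $D[\rho]^2\le4(1-T)$, with equality for pure states \cite[Proposition 2.2]{FNT}.

\begin{corollary}\label{cor:global}
Let $c_n(\Phi)$ be the best constant $c$ such that $\Delta_\Phi(\rho)\ge c\,D[\rho]^2$ for every density operator $\rho$ on $\F_n$. Then
\[
\frac1{50}\,\Delta_\Phi(\rho_{1/2})\le c_n(\Phi)\le\frac45\,\Delta_\Phi(\rho_{1/2}).
\]
The same bounds hold for the best constant over pure states.
\end{corollary}

\begin{proof}
The function $\eps\mapsto\Delta_\Phi(\rho_\eps)$ is concave on $[0,1]$ and vanishes at $0$. Hence, with $\eps=(1-T)/25$, Theorem \ref{th:stability} gives
\[
\Delta_\Phi(\rho)\ge\Delta_\Phi(\rho_\eps)\ge2\eps\,\Delta_\Phi(\rho_{1/2})\ge\frac1{50}D[\rho]^2\Delta_\Phi(\rho_{1/2}).
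\]
For the upper bound we test with the pure state $\rho_1$. It has $T=1/e$, so that $D[\rho_1]^2>5/2$, while $\Delta_\Phi(\rho_1)\le2\Delta_\Phi(\rho_{1/2})$ by concavity.
\end{proof}

\begin{remark}
For the Wehrl entropy itself, let $Y=1-\eps+\eps|z_1|^2$. Then
\[
-\int u_\eps\log u_\eps\,d\nu=n+\eps-\int Y\log Y\,d\gamma\ge n+\eps-\eps^2,
\]
because $Y\log Y\le Y^2-Y$. Therefore, in every dimension and for every density operator,
\[
-\int_{\C^n}u[\rho]\log u[\rho]\,d\nu\ge n+\frac{1-T}{27}.
\]
\end{remark}

\subsection{Local estimates}
We now prove \eqref{eq:FK intro}.

\begin{corollary}\label{cor:local}
Let $S>0$, let $B=\{|z|^2<S\}$, and let $\Omega\subset\C^n$ have measure $|\Omega|=|B|=S^n/n!$. Then, for every density operator $\rho$,
\[
\int_Bu_0\,d\nu-\int_\Omega u[\rho]\,d\nu\ge\frac{1-T}{125}\,|\Omega|\,e^{-S}.
\]
For no $n$ and $S$ can $1/125$ be replaced by a number larger than $1$.
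\end{corollary}

\begin{proof}
The last assertion follows from $\int_B(u_0-u_\eps)\,d\nu=\eps|B|e^{-S}$.

For the inequality we can assume that $T<1$. Let $\eps=(1-T)/25$ and $\beta=\eps/(1-\eps)\le1/24$, and set
\[
\psi(z)=|z|^2-\log(1+\beta|z_1|^2).
\]
The super-level set of $u_\eps$ of measure $|\Omega|$ has the form $E=\{\psi<R\}$, with $R>0$. By Theorem \ref{th:stability} and \eqref{eq:bathtub} we have $\int_\Omega u[\rho]\,d\nu\le\int_Eu_\eps\,d\nu$, and clearly $\int_Bu_0\,d\nu\ge\int_Eu_0\,d\nu$. Applying Lemma \ref{lem:identity} to $\rho_\eps$, with $k=1$ and $t=(1-\eps)e^{-R}$, we obtain
\begin{equation}\label{eq:local1}
\int_Bu_0\,d\nu-\int_\Omega u[\rho]\,d\nu\ge\int_E(u_0-u_\eps)\,d\nu=\eps\,e^{-R}\int_E\frac{d\nu}{(1+\beta|z_1|^2)^2}.
\end{equation}

We first bound $e^{-R}$ from below. Along the ray through a unit vector $\zeta$, the set $E$ is given by $|z|^2<r(\zeta)$, where $r(\zeta)\ge R+\log(1+\beta R|\zeta_1|^2)$. The average of $r^n$ over the unit sphere is $S^n$, so the average of $r$ is at most $S$. The average of $\log|\zeta_1|^2$ is $-\sum_{k=1}^{n-1}1/k\ge-\log(2n)$. Since $x\mapsto\log(1+e^x)$ is convex and increasing, Jensen's inequality gives
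\begin{equation}\label{eq:local2}
e^{S-R}\ge1+\frac{\beta R}{2n}.
\end{equation}

Next we estimate the integral in \eqref{eq:local1}, denoting averages over $E$ by $\langle\cdot\rangle_E$. The derivative $\partial_k\big(z_k(R-\psi)_+\big)$ has integral zero, so the number $m=\langle R-\psi\rangle_E$ equals $\langle z_k\partial_k\psi\rangle_E$ for every $k$. That is,
\[
m=\langle|z_k|^2\rangle_E\quad(k\ge2),\qquad
m=\Big\langle|z_1|^2-\frac{\beta|z_1|^2}{1+\beta|z_1|^2}\Big\rangle_E\ge(1-\beta)\langle|z_1|^2\rangle_E .
\]
Since $\psi\ge\sum_{k\ge2}|z_k|^2$, we have $m\le R-(n-1)m$. Hence
\[
\langle|z_1|^2\rangle_E\le\frac{R}{(1-\beta)n}.
\]
For fixed $z_2,\dots,z_n$, the slice of $E$ is a disc $\{|z_1|^2<X\}$. On this disc $|z_1|^2$ has average $X/2$, and $(1+\beta|z_1|^2)^{-2}$ has average $(1+\beta X)^{-1}$. By Jensen's inequality again,
\begin{equation}\label{eq:local3}
\big\langle(1+\beta|z_1|^2)^{-2}\big\rangle_E\ge\frac1{1+2\beta\langle|z_1|^2\rangle_E}\ge\Big(1+\frac{2\beta R}{(1-\beta)n}\Big)^{-1}.
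\end{equation}
The product of the right-hand sides of \eqref{eq:local2} and \eqref{eq:local3} is at least $(1-\beta)/4\ge1/5$. Thus the right-hand side of \eqref{eq:local1} is at least $\eps|\Omega|e^{-S}/5$.
\end{proof}

\begin{remark}
(i) For $n=1$ the remainder is of order $|\Omega|e^{-|\Omega|}D[\rho]^2$. The corresponding factor in \cite{GGRT} is $(1-e^{-|\Omega|})e^{-|\Omega|}$, so the estimate is an improvement for large sets even in one variable.

\smallskip
(ii) Corollary \ref{cor:local} and \eqref{eq:bathtub} imply that $G_t(u_{1/2})<G_t(u_0)$ for every $t\in(0,1)$. By \eqref{eq:representation}, the number $\Delta_\Phi(\rho_{1/2})$ in Corollary \ref{cor:global} is therefore positive unless $\Phi$ is linear.
\end{remark}

\section{Extremizers of higher rank}\label{sec 5}

For more than two eigenvalues, Proposition \ref{prop:reduction} still shows that the number of relevant variables is bounded independently of $n$.

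\begin{teo}\label{th:higher rank}
Let $K\ge2$, $d=K(K-1)/2$ and $n>d$, and write $z=(z',z'')\in\C^d\times\C^{n-d}$. Let $p_1\ge\dots\ge p_K>0$, with $\sum_jp_j=1$, and let $s>0$. Then the supremum of $\sum_jp_j\lambda_j(\Omega)$ over the sets of measure $s$ does not change if we only consider sets of the form
\begin{equation}\label{eq:form}
\big\{z\in\C^n:\ u[\sigma](z')\,e^{-|z''|^2}>t\big\},
\end{equation}
where $\sigma$ is a density operator on $\F_d$ with nonzero eigenvalues $p_1,\dots,p_K$. Moreover, every maximizer has this form after a rigid motion.
\end{teo}

\begin{proof}
Suppose that $\Omega$ maximizes $\sum_jp_j\lambda_j$ among the sets of measure $s$, the eigenvalues being computed on $\V$. Let $\rho=\sum_jp_j\proj{f_j}$, where $f_1,\dots,f_K$ are the first eigenfunctions of $L_\Omega$, and let $\Omega'$ be the super-level set of $u[\rho]$ of measure $s$. Then
\[
\sum_jp_j\lambda_j(\Omega)=\int_\Omega u[\rho]\,d\nu\le\int_{\Omega'}u[\rho]\,d\nu\le\sum_jp_j\lambda_j(\Omega').
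\]
Equality must hold throughout, so $\Omega=\Omega'$. By Proposition \ref{prop:reduction}, $\Omega$ is a rigid image of a set of the form \eqref{eq:form}. With $\V=\F_n$ this is the second assertion.

For the first one, take $\V=\P_D$. A maximizer then exists, because $\max_{|\Omega|=s}\int_\Omega u[\rho]\,d\nu$ is a continuous function on the compact set of states with range in $\P_D$ and the given spectrum. For each set, the eigenvalues on $\P_D$ increase to those on $\F_n$ as $D\to\infty$. Hence these maximizers form a maximizing sequence for the problem on $\F_n$, which is invariant under rigid motions.
\end{proof}

\begin{remark}
The same argument shows that a ball can maximize $\lambda_1+\dots+\lambda_K$ only if $K=\binom{n+k}{n}$ for some $k\ge0$. Indeed, suppose that $\binom{n+k-1}{n}<K<\binom{n+k}{n}$. As the first $K$ eigenfunctions of a centered ball we can take all the normalized monomials of degree less than $k$, together with some of degree $k$ other than $z_1^k$. The sum of their squared moduli is not constant on the boundary sphere, so the ball is not a super-level set of the corresponding Husimi function. We expect balls to be optimal when $K=\binom{n+k}{n}$, but for $n\ge2$ and $k\geq1$ we have no proof of this.
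\end{remark}

\end{document}
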